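\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\an}{\mathrm{an}}
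\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Sz}{\mathrm{Sz}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ev}{ev}

\title{Schottky uniformization of principal bundles on Mumford curves:\\ the very stable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Mumford curve of genus at least two over an algebraically closed non-Archimedean field of characteristic zero. By a theorem of Faltings, every semistable vector bundle of degree zero on $X$ comes from a representation of its Schottky group $\Gamma$. We prove a uniformization theorem for an arbitrary connected reductive group $G\neq 1$: every very stable $G$-bundle of trivial topological type, and hence a Zariski-general one, comes from infinitely many conjugacy classes of homomorphisms $\Gamma\to G$. There is no condition on the residue characteristic. The main tool is a quadratic lower bound for non-abelian theta functions, proved on the tree of $\Gamma$.
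\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The theorem of Narasimhan and Seshadri~\cite{NS} describes the stable vector bundles of degree zero on a compact Riemann surface by representations of its fundamental group. Ramanathan~\cite{Ram} extended this description to principal bundles under any reductive group. Over a non-Archimedean field, the curves with a comparable uniformization are the Mumford curves $X^{\an}=\Omega/\Gamma$ of~\cite{Mum}, where $\Gamma$ is a Schottky group. Every homomorphism $\rho\colon\Gamma\to G$ defines a principal bundle $E_\rho=(\Omega\times G)/\Gamma$ on $X$, called a \emph{Schottky bundle}. Manin and Drinfeld~\cite{MD} proved that all line bundles of degree zero are Schottky. Faltings~\cite{Fal83} proved the same for all semistable vector bundles of degree zero; see also van der Put and Reversat~\cite{vdPR}.

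Faltings's theorem does not pass to other structure groups. It singles out a representation by a growth condition, and this condition is not preserved by tensor products. For instance, suppose that a line bundle $L$ of order two is defined by a square root of a primitive period of $X$. Then $L\oplus L$ has trivial determinant, but the representation that Faltings attaches to it does not. To our knowledge, the literature does not decide whether the general $\SL_2$-bundle on a given Mumford curve comes from a homomorphism to $\SL_2$. In this article we answer this question for all reductive groups.

Throughout, $K$ is an algebraically closed field of characteristic zero, complete for a non-trivial non-Archimedean absolute value. One may think of $K=\mathbb{C}_p$. We fix a Mumford curve $X$ of genus $g\geq2$ over $K$, with Schottky group $\Gamma$.

\subsection*{Uniformization of very stable bundles}
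Following Laumon~\cite{Lau}, a $G$-bundle $E$ is called \emph{very stable} if $H^0(X,\ad E\otimes\omega_X)$ contains no non-zero nilpotent element. The very stable bundles form a Zariski-dense open substack of $\Bun_G$. We call $E$ \emph{topologically trivial} if it lies in the connected component of the trivial bundle. This is automatic when $G$ is semisimple and simply connected.

\begin{maintheorem}[Uniformization, Theorem~\ref{thm_main}]\label{mainthm_A}
Let $G\neq1$ be a connected reductive group over $K$, and let $E$ be a very stable $G$-bundle on $X$. Then $E$ is a Schottky bundle if and only if it is topologically trivial. In that case $E\simeq E_\rho$ for infinitely many conjugacy classes of homomorphisms $\rho\colon\Gamma\to G(K)$.
\end{maintheorem}

The theorem also adds to what Faltings's result says about $\GL_n$. For a very stable vector bundle $E$, any character of $\Gamma$ that defines $\det E$ can be prescribed as the determinant of $\rho$ (Corollary~\ref{cor_det}).

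\subsection*{The growth of theta functions}
The uniformization of the Jacobian of $X$ is governed by a positive definite quadratic form on the period lattice, which measures the growth of the theta function along a fiber of the uniformizing map. For non-abelian $G$ the fibers are not orbits of a lattice, but the quadratic growth survives. Fix generators $\gamma_1,\ldots,\gamma_g$ of $\Gamma$ and an embedding $G\subseteq\SL_n$. Write $\|\rho\|$ for the largest absolute value of an entry of one of the $\rho(\gamma_i)$, and $\hgt(\rho)$ for the infimum of $\log\|\rho'\|$ over all conjugates $\rho'$ of $\rho$.

\begin{maintheorem}[Quadratic growth, Corollary~\ref{cor_growth}]\label{mainthm_B}
Let $G\neq 1$ be semisimple and simply connected, and let $E$ be a very stable $G$-bundle. There are a conjugation-invariant entire function $\theta$ on $\Hom(\Gamma,G)$ and constants $c,C>0$ such that
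\[
c\,\hgt(\rho)^2-C\ \leq\ \log|\theta(\rho)|\ \leq\ C\,\hgt(\rho)^2+C
\]
whenever $E_\rho\simeq E$. For every $r$, only finitely many conjugacy classes of such $\rho$ satisfy $|\theta(\rho)|\leq r$.
\end{maintheorem}

The function $\theta$ is a non-abelian theta function, which we realize in Section~\ref{sec_theta} as a Fredholm determinant. In Section~\ref{sec_estimates} we prove the lower bound uniformly in families. It follows that, as $E$ varies over a base $B$, the values $\theta(\rho)$ sweep out a closed hypersurface in $B^{\an}\times\bbA^{1,\an}$.

To deduce Theorem~\ref{mainthm_A} we must show that the sheets of this hypersurface cannot all run off to infinity over a point of $B$. If they did, we would find at distance $\exp(-t)$ from that point a winding number $m\geq1$ with $|m|\leq C\exp(-t)$ in $K$. A B\'ezout argument shows that the integer $m$ is bounded by a polynomial in $t$. These two bounds are incompatible in characteristic zero. This argument occupies Section~\ref{sec_hypersurface}.

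\subsection*{Related work and remaining cases}
Over the complex numbers, the Schottky uniformization of vector bundles was studied by Florentino~\cite{Flo}, and the density of Schottky bundles is recorded as a conjecture in~\cite{FMN}. Casimiro, Ferreira, and Florentino~\cite{CFF} raise the problem for principal bundles. They prove local surjectivity near good unitary representations, and they treat tori and elliptic curves. Lemma~\ref{lem_local} below is the non-Archimedean form of their local argument.

Several of our tools are borrowed. The determinant of Section~\ref{sec_theta} is that of a transfer operator in the sense of Ruelle~\cite{Rue}. The relation between the derivative of a theta function and the Szeg\H{o} kernel goes back to Fay~\cite{Fay}; see also~\cite{BB}. Lemma~\ref{lem_DR} is a form of the estimate of Dwork and Robba~\cite{DR}. Very stability enters as it does in the properness of the Hitchin map on a fixed bundle~\cite{PP}. Hypersurfaces cut out by entire series with constant term one are familiar from the eigencurve~\cite{CM}.

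We do not decide whether every topologically trivial \emph{stable} bundle is Schottky. Our proof needs the bound of Proposition~\ref{prop_bounded}, which rests on very stability. We also make no claim in positive characteristic.

\section{Bundles on Mumford curves}\label{sec_bundles}

This section fixes notation and constructs the space of Schottky structures on a family of bundles. We use strictly analytic Berkovich spaces, in which the $K$-points are dense. Radii of closed discs lie in $|K^\times|$. The residue field of $K$ is $\widetilde K$. Since $K$ has characteristic zero, there is a $\delta\geq0$ such that
\begin{equation}\label{eq_delta}
|m|\geq m^{-\delta}\qquad\text{for all integers } m\geq1 .
\end{equation}
Until Section~\ref{sec_main}, the group $G\neq1$ is semisimple and simply connected, unless stated otherwise. We fix an embedding $G\subseteq\SL(V)$ with $V=K^n$, and we put
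\[
N=(g-1)\dim G\qquad\text{and}\qquad\calR=\Hom(\Gamma,G)=G^g .
\]
The stack $\Bun_G$ is smooth and irreducible of dimension $N$.

\subsection{The tree}
We refer to~\cite{FvdP} for Mumford curves and for function theory on the projective line. The convex hull of the limit set of $\Gamma$ meets $\Omega$ in a metric tree, on which $\Gamma$ acts freely. Choose a $\Gamma$-invariant set of vertices of type two such that the quotient is a finite graph without loops or multiple edges. All edges are oriented. An edge $e$ has origin $e^-$, endpoint $e^+$, length $\ell(e)$, and opposite $\bar e$. We write $e\to e'$ if $e'$ starts at $e^+$ and $e'\neq\bar e$.

For each edge $e$ choose a coordinate $z_e$ on $\bbP^1$ such that $z_e=\infty$ is a limit point, and such that $e^-$ and $e^+$ are the Gauss points of radius $1$ and $\exp\ell(e)$. Put $D_e=\{|z_e|\leq1\}$. Then
\begin{equation}\label{eq_nested}
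D_e\subset\{|z_e|<\exp\ell(e)\}\subset D_{e'}\qquad\text{whenever } e\to e' .
\end{equation}
The preimages of a vertex and of a closed edge under the retraction of $\Omega$ to the tree are the affinoids
\[
\Omega_v=\bigcap_{e^-=v}D_e\qquad\text{and}\qquad
\Omega_e=\Omega_{\bar e}=\bigcap_{e\to e'}D_{e'}\cap\bigcap_{\bar e\to e'}D_{e'} .
\]
They map isomorphically onto affinoids $X_v$ and $X_e$, which cover $X^{\an}$. The supremum norm on $\Omega_v$ is the absolute value $|\cdot|_v$ at the point $v$. For vectors and matrices we take the maximum over all entries.

Lift the free group $\Gamma$ to $\SL_2(K)$. The line bundle $\kappa=\calO(-1)$ on $\bbP^1$ then descends to a square root of $\omega_X$, which we also call $\kappa$. We write its sections as $f\sqrt{dz}$. We set $|f\sqrt{dz}|_v=|f|_v$ for any coordinate $z$ whose Gauss point is $v$; the choice of $z$ does not matter. Suppose that $D_1,\ldots,D_m$ are closed discs with pairwise disjoint complements. The Mittag-Leffler decomposition then takes the form
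\begin{equation}\label{eq_ML}
H^0(D_1\cap\cdots\cap D_m,\kappa)=\bigoplus_iH^0(D_i,\kappa).
\end{equation}
This applies to $\Omega_e$ and to $\Omega_v$. For $\Omega_v$ the sum is orthogonal with respect to $|\cdot|_v$.

\subsection{Schottky bundles}
For a representation $\varrho\colon\Gamma\to\GL(U)$, the sections of $E_\varrho$ are the $U$-valued functions with $s(\gamma a)=\varrho(\gamma)s(a)$. The trivial connection on $\Omega$ descends to a connection $\nabla_\varrho$. The same applies to $G$-bundles.

By relative GAGA~\cite{Kop}, an analytic family of bundles on $X$ over an affinoid is algebraic over the affinoid algebra. The isomorphisms between two such families form an affine scheme of finite type over that algebra. Hence, for any family $(E_s)$ over a variety $S$, the triples
\begin{equation}\label{eq_triples}
(s,\ \rho,\ h\colon E_\rho\xrightarrow{\sim}E_s)
\end{equation}
form an analytic space over $S^{\an}\times\calR^{\an}$.

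The derivative of $\rho\mapsto E_\rho$ is the natural map $Z^1(\Gamma,\Ad\rho)\to H^1(X,\ad E_\rho)$. We call $\rho$ \emph{regular} if this map is surjective. By~\cite{MD}, the map $\Hom(\Gamma,\bbG_m)^{\an}\to\Pic_0(X)^{\an}$ is the quotient by a lattice of rank $g$, the lattice of \emph{periods}. In particular $H^1(\Gamma,K)\simeq H^1(X,\calO_X)$, so the trivial homomorphism is regular.

\begin{lemma}\label{lem_local}
Let $G$ be any connected reductive group, and let $(E_s)$ be a family of $G$-bundles over a smooth variety $S$. If $E_s\simeq E_\rho$ with $\rho$ regular, then there is an analytic map $s'\mapsto\rho(s')$ near $s$ with $\rho(s)=\rho$ and $E_{s'}\simeq E_{\rho(s')}$. In particular, Schottky bundles are Zariski-dense in the component of the trivial bundle.
\end{lemma}

\begin{proof}
The deformations of $\rho$ are unobstructed and surject onto those of $E_\rho$ to first order. So the space of triples~\eqref{eq_triples} is smooth over $S^{\an}$ at the given point, and it has a local section there. For the last claim, apply this to the trivial homomorphism and a smooth chart of $\Bun_G$.
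\end{proof}

\begin{lemma}\label{lem_many}
Let $B\to\Bun_G$ be a smooth morphism from a non-empty variety, and let $k\geq1$. There is a non-empty subset of $B(K)$, open in the topology of $K$, over which every bundle comes from at least $k$ conjugacy classes of homomorphisms.
\end{lemma}

\begin{proof}
The characters $\chi$ for which $Z^1(\Gamma,\chi)\to H^1(X,E_\chi)$ is not surjective form the support of a coherent sheaf on $\Hom(\Gamma,\bbG_m)^{\an}$. This is a closed analytic subset $\Sigma$ with $1\notin\Sigma$. Choose distinct periods $\lambda_1,\ldots,\lambda_k$ and a cocharacter $\mu$ of $G$ with $\langle\alpha,\mu\rangle\neq0$ for all roots $\alpha$. Put $\rho_i=\mu\circ(\chi\lambda_i)$. The bundles $E_{\rho_i}$ are all isomorphic.

For $\chi$ outside a proper analytic subset, none of the characters $(\chi\lambda_i)^{\langle\alpha,\mu\rangle}$ lies in $\Sigma$, so all $\rho_i$ are regular. The Laurent polynomial $\tr\Ad\mu(x)$ is not constant, and $\lambda_i/\lambda_j$ has infinite order for $i\neq j$. So we may also assume that the functions $\tr\Ad\rho_i$ on $\Gamma$ are pairwise distinct.

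Let $S\to\Bun_G$ be a smooth morphism from a connected variety whose image contains $E_{\rho_1}$. By Lemma~\ref{lem_local}, the assertion holds for $S$. Since $\Bun_G$ is irreducible, the image of $S\times_{\Bun_G}B$ in $S$ is a dense Zariski-open set, and it meets the subset of $S(K)$ just found. The projection to $B$ is smooth, hence open on $K$-points. So the assertion holds for $B$.
\end{proof}

\subsection{Very stable bundles}
We use the following known facts.
\begin{enumerate}[(a)]
\item The very stable bundles form a dense open substack of $\Bun_G$~\cite{Lau,Fal93,Gin}. They are stable, since a parabolic reduction violating stability gives a non-zero nilpotent section of $\ad E\otimes\omega_X$ by Riemann--Roch. A stable bundle has finitely many automorphisms~\cite{Ram}, and its associated vector bundles are semistable of degree zero~\cite{RR}.
\item For $x\in X(K)$, every $G$-bundle on $X\times B$ is trivial on $(X\setminus\{x\})\times B$, \'etale locally on $B$~\cite{DS}.
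\item Let $W$ be a vector bundle of rank $w$ and degree zero. The determinant of cohomology defines a section $\sigma_W$ of a line bundle on $\Bun_G$ that depends only on $w$. It vanishes at $E$ exactly when $H^0(X,E(V)\otimes W\otimes\kappa)\neq0$. The line bundle descends to an ample line bundle on the projective moduli space $\calM_G$ of semistable bundles, and for large $w$ the $\sigma_W$ have no common zero on $\calM_G$. For $\SL(V)$ see~\cite{DN,Fal93,LeP}. The general case follows because $\calM_G\to\calM_{\SL(V)}$ is finite~\cite{Fal93,BS}.
\end{enumerate}
Fix a point $x_*\in X(K)$ that lies in none of the $X_v$.

\begin{definition}\label{def_chart}
A \emph{chart} is a connected affine variety $B$, with a family $\calE=(E_b)$ of very stable bundles for which $B\to\Bun_G$ is \'etale, together with
\begin{enumerate}[(i)]
\item a trivialization of $\calE$ on $(X\setminus\{x_*\})\times B$,
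\item a connection $\nabla^0$ on $\calE$ along $X$ and an $\calO(B)$-basis $\varphi_1,\ldots,\varphi_N$ of $H^0(X\times B,\ad\calE\otimes\omega_X)$, and
\item representations $\tau_0,\ldots,\tau_N\colon\Gamma\to\GL_w(K)$ such that, with $\sigma_i=\sigma_{E_{\tau_i}}$, the section $\sigma_0$ has no zero on $B$ and the functions $f_i=\sigma_i/\sigma_0$ for $1\leq i\leq N$ are algebraically independent.
\end{enumerate}
\end{definition}

\begin{lemma}
Every very stable bundle $E$ belongs to a chart.
\end{lemma}

\begin{proof}
By (a) and (b), the bundle $E$ has an affine \'etale neighborhood of very stable bundles with a trivialization as in (i). We have $H^1(X,\ad E_b\otimes\omega_X)=0$. So a connection exists, and the spaces $H^0(X,\ad E_b\otimes\omega_X)$ form a vector bundle of rank $N$.

Take $w$ large. By (c) and Lemma~\ref{lem_local} for $\GL_w$, given finitely many points of $\calM_G$, there is a Schottky bundle $W$ such that $\sigma_W$ vanishes at none of them. Choose $\tau_0$ with $\sigma_0(E)\neq0$. Choose each further $\tau_i$ so that $\sigma_i$ vanishes on no component of the common zero locus of the earlier sections. Then $(\sigma_0:\cdots:\sigma_N)$ is a morphism $\calM_G\to\bbP^N$, which is finite by ampleness. Hence the $f_i$ are algebraically independent. It remains to shrink the neighborhood.
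\end{proof}

\subsection{The space of Schottky structures}\label{sec_Z}
Fix a chart $B$, a vertex $v_0$, and a point $a_0\in\Omega_{v_0}(K)$. In the trivialization of the chart, an isomorphism $E_\rho\to E_b$ is a $G$-valued meromorphic function $h$ on $\Omega$ with
\[
h(\gamma a)\rho(\gamma)=h(a).
\]
Its poles lie over $x_*$. Their order is bounded in terms of the chart, since $\calE(V)\subseteq V\otimes\calO(mx_*)$ for some $m$. Let $Z$ be the analytic space of triples $(b,\rho,h)$ with $h(a_0)=1$, and let
\[
\pi\colon Z\longrightarrow B^{\an}
\]
be the projection. The condition $h(a_0)=1$ can always be achieved by conjugating $\rho$. Each conjugacy class with $E_\rho\simeq E_b$ therefore accounts for at least one point of $\pi^{-1}(b)$. It accounts for only finitely many, because $E_b$ has finitely many automorphisms.

The deformations of $E_b$ with a trivialization at one point are pro-represented by a power series ring in $g\dim G=\dim\calR$ variables. Hence the completed local ring of $Z$ at a $K$-point is the quotient of that of $B\times\calR$ by $\dim\calR$ elements.

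\section{Theta functions as Fredholm determinants}\label{sec_theta}

We now lift the sections $\sigma_W$ to entire functions on $\calR$ and compute their logarithmic derivatives. We use Serre's theory of completely continuous operators~\cite{Ser}.

\subsection{The transfer operator}
Let $\varrho\colon\Gamma\to\GL(U)$ be a finite-dimensional representation. Let $\calS_\varrho$ be the space of families $s=(s_e)$, indexed by the edges of the tree, with
\[
s_e\in U\otimes H^0(D_e,\kappa)\qquad\text{and}\qquad\gamma^*s_{\gamma e}=\varrho(\gamma)s_e .
\]
Choose representatives of the edges modulo $\Gamma$ and a basis $(u_j)$ of $U$. This identifies $\calS_\varrho$ with a Banach space that does not depend on $\varrho$ and has the orthonormal basis $u_j\otimes z_e^k\sqrt{dz_e}$, where $k\geq0$. Define
\[
(\calL_\varrho s)_e=\sum_{e\to e'}s_{e'}\big|_{D_e} .
\]
The matrix entries of $\calL_\varrho$ are linear forms in the entries of $\varrho(\gamma)$, with $\gamma$ in a fixed finite set. By~\eqref{eq_nested} and Cauchy's inequality, the coefficients of the forms in the row $(e,j,k)$ are bounded by a constant times $\exp(-k\ell(e))$. So $\calL_\varrho$ is completely continuous, and
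\[
\Theta(\varrho)=\det(1-\calL_\varrho)=\sum_{j\geq0}(-1)^j\tr\textstyle\bigwedge^j\calL_\varrho
\]
is an analytic function of $\varrho$. For the representations $\tau_i$ of the chart we put
\[
\theta_i(\rho)=\Theta(\rho\otimes\tau_i)\qquad\text{and}\qquad\theta=\theta_0 .
\]

\begin{lemma}\label{lem_upper}
There are constants $c,C>0$ such that the $j$-th term of the series for $\theta_i$ is a conjugation-invariant function on $\calR$, given by a polynomial of degree at most $Cj$ in the entries of $\rho(\gamma_1),\ldots,\rho(\gamma_g)$, and of absolute value at most
\[
\exp\big(Cj(1+\log\|\rho\|)-cj^2\big).
\]
\end{lemma}

\begin{proof}
Conjugate homomorphisms give conjugate operators. Since $G\subseteq\SL(V)$, the entries of $\calL_{\rho\otimes\tau_i}$ are polynomials of bounded degree. Only boundedly many rows have a given index $k$, so the bound on the rows gives the stated bound for each principal $j\times j$ minor.
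\end{proof}

\subsection{Comparison with the determinant of cohomology}
Suppose that $(1-\calL_\varrho)s=f$ and that every $f_e$ extends analytically to $\Omega$. Define sections on $\Omega_v$ and on $\Omega_e$ by
\begin{equation}\label{eq_cochain}
s_v=\sum_{e^-=v}s_e\qquad\text{and}\qquad
s'_e=s'_{\bar e}=f_e+f_{\bar e}+\sum_{e\to e'}s_{e'}+\sum_{\bar e\to e'}s_{e'} .
\end{equation}
These are $\Gamma$-equivariant, so they descend to sections of $E_\varrho\otimes\kappa$ on $X_v$ and $X_e$. On $\Omega_{e^-}$ we have $f_e+\sum_{e\to e'}s_{e'}=s_e$. Therefore
\begin{equation}\label{eq_coboundary}
s'_e-s_{e^-}=f_{\bar e}\qquad\text{on }\Omega_{e^-} .
\end{equation}

\begin{proposition}\label{prop_kernel}
There is a natural isomorphism $\ker(1-\calL_\varrho)\simeq H^0(X,E_\varrho\otimes\kappa)$.
\end{proposition}

\begin{proof}
If $f=0$, the sections~\eqref{eq_cochain} glue by~\eqref{eq_coboundary}. Conversely, given a global section, decompose its restrictions to the $\Omega_v$ by~\eqref{eq_ML}. This gives an element $s\in\calS_\varrho$. Now decompose its restriction to $\Omega_e$, and restrict that decomposition to $\Omega_{e^+}$ and to $\Omega_{e^-}$. By uniqueness, its component on $D_{e'}$ is $s_{e'}$, and $s_e=\sum_{e\to e'}s_{e'}$. The two constructions are inverse to each other.
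\end{proof}

\begin{corollary}\label{cor_ratios}
The function $\theta$ has no zero on $Z$. After rescaling the $\sigma_i$ by constants, we have $\theta_i(\rho)=f_i(b)\,\theta(\rho)$ at every point $(b,\rho,h)$ of $Z$.
\end{corollary}

\begin{proof}
Locally on $\calR^{\an}$, the section $\sigma_i$ is the determinant of a finite square matrix whose kernel computes $H^0$ after any base change. The function $\theta_i$ is locally a unit times the determinant of a finite square matrix whose kernel is that of $1-\calL$. To see this, remove finitely many basis vectors so that the remaining block of $\calL$ has norm less than one, and take the Schur complement.

Apply Proposition~\ref{prop_kernel} to the reductions modulo $\epsilon^j$ of a $K[[\epsilon]]$-point of $\calR$, viewed as representations over $K$. The two matrices have kernels of the same dimension for every $j$. So their determinants vanish to the same order along every formal arc, and $\sigma_i$ and $\theta_i$ have the same divisor on the smooth space $\calR^{\an}$. They are not identically zero, by Lemma~\ref{lem_local}.

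It follows that $\sigma_i\theta_0/\sigma_0\theta_i$ is a unit on $\calR^{\an}$. Such a unit is constant, because $G$ is generated by root subgroups and every unit on $\bbA^{1,\an}$ is constant.
\end{proof}

\subsection{The logarithmic derivative}
Let $F$ be a vector bundle such that $F\otimes\kappa$ has no cohomology. Its \emph{Szeg\H{o} kernel} is the unique section of $\big((F\otimes\kappa)\boxtimes(F^\vee\otimes\kappa)\big)(\Delta)$ on $X\times X$ that restricts to the identity on the diagonal $\Delta$. In a local frame and a local coordinate it has the form
\[
\Big(\frac1{z-z'}+\phi(z)+O(z-z')\Big)\sqrt{dz}\sqrt{dz'},
\]
and $\nabla^{\Sz}_F=d-\phi\,dz$ is a well-defined connection on $F$. This construction works in families and commutes with base change. If $\Theta(\varrho)\neq0$, we put
\[
\phi_\varrho=\nabla_\varrho-\nabla^{\Sz}_{E_\varrho}\in H^0(X,\End E_\varrho\otimes\omega_X).
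\]

The preimages of the open stars of the quotient graph form an acyclic cover of $X^{\an}$. A class in $H^1(X,\omega_X)$ is thus given by invariant forms $\eta_e=-\eta_{\bar e}$ on the open annuli over the edges. Let $\Res_e$ be the coefficient of $dz_e/z_e$. By the residue theorem,
\[
\int(\eta_e)=\frac12\sum_{e\bmod\Gamma}\Res_e\eta_e
\]
defines a linear form on $H^1(X,\omega_X)$.

\begin{proposition}\label{prop_variation}
Suppose that $\Theta(\varrho)\neq0$. The derivative of $\log\Theta$ along a first order deformation of $\varrho$ with Kodaira--Spencer class $\xi\in H^1(X,\End E_\varrho)$ is $\pm\int\tr(\xi\phi_\varrho)$, with a universal sign.
\end{proposition}

\begin{proof}
Both sides are analytic one-forms on the connected smooth space $\{\Theta\neq0\}$. So we may assume that $\varrho$ preserves the standard norm on $U$. Then $\|\calL_\varrho\|<1$.

Let $\varrho_\epsilon$ be the deformation. As $\Gamma$ acts freely on the vertices, there are $\nu_v\in\End U$ with
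\[
\varrho_\epsilon(\gamma)(1+\epsilon\nu_v)=(1+\epsilon\nu_{\gamma v})\varrho(\gamma).
\]
The cocycle $\xi_e=\nu_{e^+}-\nu_{e^-}$ represents $\xi$ up to sign. Multiplying $s_e$ by $1+\epsilon\nu_{e^-}$ identifies $\calS_\varrho[\epsilon]$ with $\calS_{\varrho_\epsilon}$. It turns $\calL_{\varrho_\epsilon}$ into $(1+\epsilon\xi)\calL_\varrho$, where $\xi$ acts on $s_e$ by $\xi_e$. The derivative of $\log\Theta$ is therefore $-\sum_{m\geq1}\tr(\xi\calL_\varrho^m)$.

Let $\Gamma_e$ be the set of $\gamma$ for which there is a path $e\to\cdots\to\gamma^{-1}e$ of positive length. These are the elements whose attracting fixed point lies in $D_e$ and whose repelling fixed point does not. The diagonal block of $\sum_{m\geq1}\calL_\varrho^m$ at $e$ is $\sum_{\gamma\in\Gamma_e}\varrho(\gamma)^{-1}\otimes\gamma^*$. For $\gamma\neq1$ put
\[
\omega_\gamma=\frac{\gamma'(z)^{1/2}}{\gamma z-z}\,dz .
\]
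This form does not depend on the projective coordinate $z$. If $\gamma\in\Gamma_e$, choose $z$ so that $D_e=\{|z|\leq1\}$ and $\gamma$ is the diagonal matrix with entries $q$ and $q^{-1}$, where $|q|<1$. Then
\[
\tr\big(\gamma^*\mid H^0(D_e,\kappa)\big)=\sum_{k\geq0}q^{2k+1}=-\Res_e\omega_\gamma .
\]
If $\gamma\notin\Gamma_e\cup\Gamma_{\bar e}$, then both poles of $\omega_\gamma$ lie on the same side of $e$, and $\Res_e\omega_\gamma=0$. Since $\xi_e\Res_e=\xi_{\bar e}\Res_{\bar e}$, the derivative equals
\[
\frac12\sum_{e\bmod\Gamma}\Res_e\tr\Big(\xi_e\sum_{\gamma\neq1}\varrho(\gamma)^{-1}\omega_\gamma\Big).
\]
Finally, $\varrho$ is bounded, so the Poincar\'e series $\sum_\gamma\varrho(\gamma)^{-1}\gamma'(z)^{1/2}(\gamma z-z')^{-1}$ converges. It has the defining properties of the Szeg\H{o} kernel of $E_\varrho$. The inner sum above is thus $\phi_\varrho$.
\end{proof}

\section{Norms on the tree and a quadratic lower bound}\label{sec_estimates}

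Fix an affinoid domain $B_0\subset B^{\an}$. In this section $(b,\rho,h)$ is a $K$-point of $Z$ with $b\in B_0$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend on the chart and on $B_0$, but not on $(b,\rho,h)$.

\subsection{Schottky connections are bounded}
For a vertex $v$ we use the coordinate $z=z_e$ of an edge with $e^-=v$. Then $\Omega_v$ is the closed unit disc with finitely many residue discs removed. Put $\partial=d/dz$ and $\partial^{[s]}=\partial^s/s!$. Every meromorphic function $f$ on $\Omega_v$ satisfies $|\partial^{[s]}f|_v\leq|f|_v$.

\begin{lemma}[Dwork--Robba]\label{lem_DR}
Let $P$ be a $K$-vector space of meromorphic functions on $\Omega_v$ of dimension at most $d$. For every $s\geq0$ there are meromorphic functions $g_{s,j}$ with $|g_{s,j}|_v\leq(1+s)^{\delta d}$ such that
\[
\partial^{[s]}f=\sum_{j=0}^{d-1}g_{s,j}\,\partial^jf\qquad\text{for all } f\in P .
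\]
\end{lemma}

\begin{proof}
We use induction on $d$, the case $P=0$ being trivial. Choose $f_1\neq0$ in $P$ and write $f=f_1y$. The functions $\partial y$ form a space of dimension at most $d-1$. For $1\leq i\leq s$ we have $\partial^{[i]}y=i^{-1}\partial^{[i-1]}(\partial y)$. By induction and~\eqref{eq_delta}, this is a combination of $\partial y,\ldots,\partial^{d-1}y$ with coefficients of norm at most $(1+s)^{\delta d}$ that do not depend on $f$. Substitute this into the first of the Leibniz formulas
\[
\partial^{[s]}f=\sum_{i=0}^s\frac{\partial^{[s-i]}f_1}{f_1}\,f_1\partial^{[i]}y,
\qquad
f_1\partial^jy=\sum_{l=0}^j\binom jl\,f_1\partial^{j-l}(f_1^{-1})\,\partial^lf ,
\]
and then use the second. The coefficients in both formulas have norm at most one.
\end{proof}

Transport $\nabla_\rho$ to $E_b$ by $h$, and write it as $\nabla^0-\varphi$ with $\varphi=\sum_ip_i\varphi_i$ and $p\in K^N$. On $\Omega_v$ write $\partial^jh=A_jh$. The connection is then $d-A_1dz$.

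\begin{proposition}\label{prop_bounded}
We have $|p|\leq C$. Moreover $|A_s/s!|_v\leq C(1+s)^C$ for all $s\geq0$ and all $v$ in a fixed set of representatives of the vertices.
\end{proposition}

\begin{proof}
Put $M=\max(1,|A_1|_v)$ and $d=n^2$. The recursion $A_{j+1}=\partial A_j+A_jA_1$ gives $|A_j|_v\leq M^j$ and $|A_j-A_1^j|_v\leq M^{j-1}$. Lemma~\ref{lem_DR}, applied to the span of the entries of $h$, gives
\begin{equation}\label{eq_As}
|A_s/s!|_v\leq(1+s)^{\delta d}M^{d-1} .
\end{equation}
Taking $s=d$ we find $|A_1^d|_v\leq CM^{d-1}$. The matrices $A_1$ and $\varphi/dz$ differ by a matrix of norm at most $C$, and $|\varphi/dz|_v\leq C|p|$. So for $|p|\geq1$ we have
\begin{equation}\label{eq_nearlynilpotent}
|(\varphi/dz)^d|_v\leq C|p|^{d-1} .
\end{equation}

Choose more than $d(2g-2)$ points of $X_v(K)$. The bundle $\End E_b(V)\otimes\omega_X^d$ is semistable of slope $d(2g-2)$, so a section that vanishes at these points is zero. By very stability, $\varphi^d=0$ only if $p=0$. The entries of $(\varphi/dz)^d$ at the chosen points are therefore forms of degree $d$ in $p$, with coefficients in $\calO(B)$ and with no common zero on $B\times\bbP^{N-1}$. By the Nullstellensatz, the homogeneous ideal they generate contains a power of each $p_i$. Hence $|(\varphi/dz)^d|_v\geq c|p|^d$. Together with~\eqref{eq_nearlynilpotent} this bounds $|p|$, and so it bounds $M$. The second claim follows from~\eqref{eq_As}.
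\end{proof}

\begin{corollary}\label{cor_derivative}
Suppose that $B_0$ is a polydisc. If a tangent vector of $Z$ at $(b,\rho,h)$ has image $\dot b\in K^N$, then the derivative $\dot\theta$ along it satisfies $|\dot\theta/\theta|\leq C|\dot b|$.
\end{corollary}

\begin{proof}
Transport the formula of Proposition~\ref{prop_variation} to $F_b=E_b(V)\otimes E_{\tau_0}$ by $h$. The class $\xi$ becomes the Kodaira--Spencer class of the family $(F_b)$ in the direction $\dot b$. The form $\phi_{\rho\otimes\tau_0}$ becomes the tensor product of the connections $\nabla^0-\varphi$ and $\nabla_{\tau_0}$, minus $\nabla^{\Sz}_{F_b}$. So $\dot\theta/\theta$ is the value of a regular function of $(b,\dot b,p)$ that is linear in $\dot b$. Now use $|p|\leq C$.
\end{proof}

\subsection{The norms attached to a Schottky structure}
For each vertex $v$ define a norm on $V$ by $\|u\|_v=|hu|_v$. These norms are equivariant, in the sense that $\|\rho(\gamma)u\|_{\gamma v}=\|u\|_v$. Each of them has an orthonormal basis, because it is induced from the Banach space $\calO(\Omega_v)^n$, which has one. We measure how fast the norms vary by
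\[
R=1+\max_e\ \sup_{u\neq0}\ \log\frac{\|u\|_{e^-}}{\|u\|_{e^+}}\ \geq\ 1 .
\]

\begin{proposition}\label{prop_norms}
For every vertex $v$, every $a\in\Omega_v(K)$, and every $u\in V$ we have
\[
|h(a)u|\leq\|u\|_v\leq CR^C\,|h(a)u| .
\]
Moreover $|h|_{v_0}\leq CR^C$ and $\log\|\rho\|\leq CR$.
\end{proposition}

\begin{proof}
The first inequality is clear. For the second we may assume that $u\neq0$ and that $v$ is one of the chosen representatives. Let $y$ be a coordinate of $hu$ with $|y|_v=\|u\|_v$. Along an edge $e$ with $e^-=v$, the function $\log|y|$ is piecewise affine, and its value at $e^+$ exceeds its value at $v$ by at most $R$. The total decrease of its slope is at most the number of poles of $y$ over $e$, which is at most $C$. So its initial slope is at most $R/\ell(e)+C$.

The sum of these initial slopes is the number of zeros of $y$ on $\Omega_v$. Hence the number $s$ of zeros of $y$ in the residue disc of $a$ is at most $CR$. The Newton polygon of the Taylor series at $a$ gives $|\partial^{[s]}y(a)|=|y|_v$. Therefore
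\[
\|u\|_v\leq|\partial^{[s]}(hu)(a)|\leq|A_s/s!|_v\,|h(a)u|\leq CR^C\,|h(a)u|
\]
by Proposition~\ref{prop_bounded}.

At $a=a_0$ this reads $|u|\leq\|u\|_{v_0}\leq CR^C|u|$, which bounds $|h|_{v_0}$. It also bounds $\|\rho\|$, since $\|\rho(\gamma_i)u\|_{v_0}=\|u\|_{\gamma_i^{-1}v_0}\leq\exp(CR)\|u\|_{v_0}$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm_lower}
We have $\log|\theta(\rho)|\geq cR^2-C$. In particular,
\begin{equation}\label{eq_lower}
\log|\theta(\rho)|\geq c\,(\log\|\rho\|)^2-C
\end{equation}
at every point of the Berkovich space $\pi^{-1}(B_0)$.
\end{theorem}

\begin{proof}
The second claim follows from the first by Proposition~\ref{prop_norms} and the density of $K$-points. Put $U=V\otimes K^w$ and $\calL=\calL_{\rho\otimes\tau_0}$. Fix a $\tau_0$-equivariant family of norms on $K^w$, indexed by the vertices, each with an orthonormal basis. Their tensor products with the norms $\|\cdot\|_v$ on $V$ give norms on $U$ and on $U\otimes H^0(\Omega_v,\kappa)$, again written $\|\cdot\|_v$.

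A section $s\in U\otimes H^0(\Omega_v,\kappa)$ corresponds to the section $(h\otimes1)s$ of $F_b\otimes\kappa$ on $X_v$, where $F_b=E_b(V)\otimes E_{\tau_0}$. Write $|s|^{\fr}_v$ for the norm of the latter in the frame of the chart, that is, with the standard norm on $V$. Proposition~\ref{prop_norms}, applied at all $K$-points of $\Omega_v$, gives
\begin{equation}\label{eq_compare}
|s|^{\fr}_v\leq\|s\|_v\leq CR^C\,|s|^{\fr}_v .
\end{equation}

\emph{Step 1: a \v{C}ech estimate.} Let $\calF=\calE(V)\otimes E_{\tau_0}\otimes\kappa$, and consider the map
\[
\bigoplus_v\calF(X_v\times B_0)\oplus\bigoplus_{\{e,\bar e\}}\calF(X_e\times B_0)\longrightarrow\bigoplus_e\calF(X_{e^-}\times B_0),
\qquad(s_v,s'_e)\longmapsto(s'_e-s_{e^-}),
\]
with indices taken modulo $\Gamma$. Any non-empty intersection of distinct members of the cover $\{X_v,X_e\}$ is one of the $X_v$. So this is the map from $0$-cochains to $1$-cocycles for that cover. It is bijective, because $\calF$ has no cohomology on any fiber. By the open mapping theorem its inverse is bounded. A cocycle for the single bundle $F_b\otimes\kappa$ extends over $B_0$ with the same norm, as a constant in the frame of the chart. Hence every $0$-cochain of $F_b\otimes\kappa$ satisfies
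\begin{equation}\label{eq_cech}
\max_v|s_v|^{\fr}_v\leq C\max_e|s'_e-s_{e^-}|^{\fr}_{e^-} .
\end{equation}

\emph{Step 2: an adapted basis.} Give $\calS_{\rho\otimes\tau_0}$ the norm $\|s\|=\max_e\|s_e\|_{e^-}$. For each representative edge $e$, the theory of elementary divisors gives a basis $(u_{e,j})$ of $U$ that is orthonormal at $e^-$ and orthogonal at $e^+$. Write $\|u_{e,j}\|_{e^+}=\exp(-r_{e,j})$. The elements
\[
\beta=u_{e,j}\otimes z_e^k\sqrt{dz_e},\qquad\text{of weight}\quad\wt(\beta)=r_{e,j}-\big(k+\tfrac12\big)\ell(e),
\]
extended equivariantly, form an orthonormal basis of $\calS_{\rho\otimes\tau_0}$. Each $\beta$ is analytic on $\Omega$, and $\|\beta\|_{e^+}=\exp(-\wt(\beta))$.

Let $I$ be the set of basis elements of non-negative weight. The largest $r_{e,j}$ differs from $R$ by at most $C$. Therefore
\begin{equation}\label{eq_weights}
\#I\leq CR\qquad\text{and}\qquad\sum_{\beta\in I}\wt(\beta)\geq cR^2-C .
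\end{equation}

The section $\sum_{e\to e'}s_{e'}$ has norm at most $\|s\|$ at $e^+$. By Cauchy's inequality, the entries of $\calL$ in the row $\beta$ have absolute value at most $\exp\wt(\beta)$. So the diagonal block $\calL'$ of $\calL$ on the complement of $I$ has norm less than one, and $|\det(1-\calL')|=1$. The operator $1-\calL$ is invertible, since $\theta(\rho)\neq0$. Let $Q$ be the $I\times I$ block of its inverse. Then $Q^{-1}$ is the Schur complement of $1-\calL'$ in $1-\calL$, and hence
\begin{equation}\label{eq_schur}
|\theta(\rho)|=|\det Q|^{-1} .
\end{equation}

\emph{Step 3: the columns of $Q$.} Let $f$ be the basis element $\beta$, let $s=(1-\calL)^{-1}f$, and form the cochain~\eqref{eq_cochain}. Since $e^-$ is the endpoint of $\bar e$, equation~\eqref{eq_coboundary} gives
\[
\|s'_e-s_{e^-}\|_{e^-}\leq\exp(-\wt(\beta))\qquad\text{for all } e .
\]
By~\eqref{eq_compare} and~\eqref{eq_cech}, we get $\|s_v\|_v\leq CR^C\exp(-\wt(\beta))$ for all $v$. The decomposition $s_v=\sum s_e$ is orthogonal, so the same bound holds for $\|s\|$. It therefore holds for every entry in the column $\beta$ of $Q$. Now~\eqref{eq_schur} and~\eqref{eq_weights} give
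\[
\log|\theta(\rho)|\geq\sum_{\beta\in I}\big(\wt(\beta)-\log(CR^C)\big)\geq cR^2-CR(1+\log R).
\]
After adjusting the constants, this is the assertion.
\end{proof}

\section{The spectral hypersurface}\label{sec_hypersurface}

Theorem~\ref{thm_lower} allows us to replace $Z$ by the hypersurface of values of $\theta$. We then show that this hypersurface has no empty fibers unless it is empty. The coordinate on $\bbA^1$ is denoted by $T$.

\subsection{Finiteness}

\begin{proposition}\label{prop_finite}
The morphism $(\pi,\theta)\colon Z\to B^{\an}\times\bbA^{1,\an}$ is finite, and its image misses $T=0$. The morphism $\pi$ is flat with zero-dimensional fibers.
\end{proposition}

\begin{proof}
Let $Z_0$ be the preimage of an affinoid $B_0\times\{|T|\leq r\}$. By Theorem~\ref{thm_lower} and Proposition~\ref{prop_norms}, both $\|\rho\|$ and $|h|_{v_0}$ are bounded on $Z_0(K)$, say by $r'$. Choose $r''>r'$. Over the affinoid $B_0\times\{\|\rho\|\leq r''\}$ the bundles form a bounded family. So there are finitely many points of $\Omega_{v_0}(K)$ at which no non-zero homomorphism $E_\rho(V)\to E_b(V)$ in this family vanishes simultaneously. Evaluating $h$ at these points is a closed embedding of the scheme of isomorphisms into a relative affine space.

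Together with the entries of the $\rho(\gamma_i)$, these values exhibit $Z_0$ as a closed subspace of a relative polydisc of radius $r''$ over $B_0\times\{|T|\leq r\}$. This subspace lies in the polydisc of radius $r'<r''$. It is thus both affinoid and proper over $B_0\times\{|T|\leq r\}$, hence finite~\cite[\S9.6]{BGR}.

The image misses $T=0$ by Corollary~\ref{cor_ratios}. A fiber of $\pi$ is therefore finite over a proper closed analytic subset of the affine line, so it is zero-dimensional. By the count of equations in Section~\ref{sec_Z}, the space $Z$ is a local complete intersection of pure dimension $N$, and so it is flat over $B^{\an}$.
\end{proof}

\begin{corollary}\label{cor_growth}
Theorem~\ref{mainthm_B} holds for the function $\theta$ of any chart containing $E$.
\end{corollary}

\begin{proof}
The upper bound follows from Lemma~\ref{lem_upper} and the lower bound from~\eqref{eq_lower}. The last assertion follows from Proposition~\ref{prop_finite}.
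\end{proof}

\begin{lemma}\label{lem_series}
Let $\bbD$ be a closed polydisc, and let $H\subset\bbD\times\bbA^{1,\an}$ be a reduced closed hypersurface, possibly empty, that misses $T=0$.
\begin{enumerate}[(i)]
\item The ideal of $H$ is generated by an entire series $\Phi=1+\sum_{k\geq1}\Phi_kT^k$ with $\Phi_k\in\calO(\bbD)$.
\item The derivative $\partial\Phi/\partial T$ vanishes on no irreducible component of $H$.
\item If $T$ is bounded on the part of $H$ over some smaller polydisc, then $\Phi$ is a polynomial in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tate algebras are factorial. So on $\bbD\times\{|T|\leq r\}$ the ideal has a unique generator $\Phi^{(r)}$ that equals $1$ along $T=0$. For $r'>r$, the quotient $\Phi^{(r')}/\Phi^{(r)}$ is a unit of the form $1+\sum_{k\geq1}u_kT^k$, so $|u_k|r^k<1$. Hence the $\Phi^{(r)}$ converge as $r\to\infty$, and their limit proves (i).

If (ii) failed, then $\partial\Phi/\partial T$ would be a multiple of $\Phi$ near a general $K$-point $(b,T_0)$ of some component. All derivatives of $\Phi(b,T)$ would vanish at $T_0$, contradicting $\Phi(b,0)=1$.

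For (iii), suppose that all zeros of $\Phi(b,T)$ satisfy $|T|\leq r$. Then $\Phi(b,T)$ is a polynomial, and its degree $k$ satisfies $|\Phi_k(b)|r^k\geq1$. As $\Phi$ is entire, this bounds $k$ independently of $b$. So almost all $\Phi_k$ vanish on the smaller polydisc, and hence on $\bbD$.
\end{proof}

\subsection{Counting sheets}
Let $b^0\in B(K)$. Choose algebraic local parameters $b_1,\ldots,b_N$ at $b^0$, scaled so that they identify a neighborhood $\bbD$ of $b^0$ with the closed unit polydisc. Let $Z'$ be an open and closed subspace of $\pi^{-1}(\bbD)$. By Proposition~\ref{prop_finite}, its image in $\bbD\times\bbA^{1,\an}$ is a hypersurface as in Lemma~\ref{lem_series}. Let $\Phi$ be its equation. For positive $t\in\log|K^\times|$, let $\eta_t\in\bbD$ be the Gauss point of radius $\exp(-t)$, with completed residue field $\calH(\eta_t)$. From now on constants are independent of $t$.

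\begin{proposition}\label{prop_count}
Fix $C_0>0$. For large $t$, the series $\Phi(\eta_t,T)$ has at most $Ct^N$ zeros with $\log|T|\leq C_0t$ in an algebraic closure of $\calH(\eta_t)$, counted with multiplicity.
\end{proposition}

\begin{proof}
The idea is to replace the theta functions by polynomials and to apply B\'ezout's theorem.

\emph{Step 1: coordinates.} For $0\neq y\in\calO_{B,b^0}$, take the homogeneous part of lowest degree in its Taylor series, scale it to have Gauss norm one, and reduce. This gives a form $\ini(y)\in\widetilde K[b_1,\ldots,b_N]$, defined up to a scalar. Each $b_i$ satisfies a non-trivial equation $\sum_jy^{(j)}b_i^j=0$ with $y^{(j)}\in K[f_1,\ldots,f_N]$. Taking the terms of lowest degree and then reducing, we see that $b_i$ is algebraic over the field generated by the $\ini(y^{(j)})$. Hence there are
\[
y_1,\ldots,y_N\in K[f_1,\ldots,f_N]
\]
whose forms $\ini(y_i)$ are algebraically independent over $\widetilde K$.

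For large $t$, the part of lowest degree of $y_i$ dominates at $\eta_t$. So $|y_i(\eta_t)|\geq\exp(-Ct)$, and $\eta_t$ induces on $K(y_1,\ldots,y_N)$ the Gauss norm with radii $|y_i(\eta_t)|\in|K^\times|$. Let $\calK$ be the completion of this field. Then $\calH(\eta_t)$ is a finite extension of $\calK$. By the stability theorem of Grauert and Remmert~\cite[\S\S3.6 and 5.3.2]{BGR}, and since $|\calK^\times|$ is divisible, the degree of any finite extension of $\calK$ equals its residue degree.

\emph{Step 2: truncation.} Let $T_1,\ldots,T_k$ be the zeros in question. They are simple. Indeed, the locus $\Phi=\partial\Phi/\partial T=0$ has dimension less than $N$ by Lemma~\ref{lem_series}(ii), whereas the residue field of $\calH(\eta_t)$ has transcendence degree $N$ over $\widetilde K$. Each $T_j$ lifts to a point $(\eta_t,\rho_j,h_j)$ of $Z'$ with values in a finite extension of $\calH(\eta_t)$. By~\eqref{eq_lower} and Corollary~\ref{cor_ratios},
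\[
\log\|\rho_j\|\leq Ct,\qquad|\theta_0(\rho_j)|\geq c,\qquad\theta_i(\rho_j)/\theta_0(\rho_j)=f_i(\eta_t).
\]
Let $\hat\theta_i$ be the sum of the first $\lceil C_1t\rceil$ terms of the series for $\theta_i$. Let $\hat y_i$ be obtained from $y_i$ by replacing each $f_l$ with $\hat\theta_l/\hat\theta_0$. By Lemma~\ref{lem_upper}, for a suitable constant $C_1$ the truncation error at $\rho_j$ is at most $\exp(-t^2)$. So for large $t$ we have
\begin{equation}\label{eq_approx}
|\hat y_i(\rho_j)-y_i(\eta_t)|<|y_i(\eta_t)|\qquad\text{for all } i,j .
\end{equation}
The $\hat y_i$ are quotients of invariant polynomial functions on $\calR$ of degree at most $Ct$. They are thus rational functions on the variety $Y=\calR/\!\!/G$, which has dimension $N$.

\emph{Step 3: valuations.} Let $\ev_j\colon\calO(Y)\to\overline{\calK}$ be evaluation at $\rho_j$. By~\eqref{eq_approx}, the $N$ elements $\hat y_i(\rho_j)$ are algebraically independent over $K$. So $\ev_j$ is injective, and it defines an absolute value on $K(Y)$. Again by~\eqref{eq_approx}, all these absolute values extend the same Gauss norm on $K(\hat y)=K(\hat y_1,\ldots,\hat y_N)$.

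Let $\calK_j$ be the closure of $\ev_j(K(Y))$. It contains all $\theta_i(\rho_j)$. So it contains $T_j$, and it is a finite extension of $\calK$. Suppose that $\ev_j$ and $\ev_{j'}$ define the same absolute value. The resulting isometry $\calK_j\to\calK_{j'}$ sends $\theta_i(\rho_j)$ to $\theta_i(\rho_{j'})$. It is therefore $\calK$-linear and sends $T_j$ to $T_{j'}$. Hence at most $[\calK_j:\calK]$ of the zeros give this absolute value.

By Step~1, $[\calK_j:\calK]$ is a residue degree. By~\eqref{eq_approx}, the subfields $\calK$ and $\ev_j(K(\hat y))$ of $\calK_j$ have the same residue field. So $[\calK_j:\calK]$ is also the residue degree of $K(Y)$ over $K(\hat y)$ at this absolute value. The sum of these residue degrees over the distinct absolute values is at most the degree of the extension, so
\[
k\leq[K(Y):K(\hat y)] .
\]
This degree is at most the number of irreducible components of a general fiber of $\hat y\colon\calR\dashrightarrow\bbA^N$. That fiber is open in the intersection of $\calR$ with $N$ hypersurfaces of degree at most $Ct$. By B\'ezout's theorem it has at most $Ct^N$ components.
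\end{proof}

\subsection{No fiber is empty}

\begin{theorem}\label{thm_noholes}
If $Z'$ is not empty, then it meets $\pi^{-1}(b^0)$.
\end{theorem}

\begin{proof}
Suppose that it does not. Then $\Phi\neq1$, but $\Phi(b^0,T)$ has no zeros and so equals $1$. Decompose the coefficients into homogeneous parts, $\Phi_k=\sum_{m\geq1}\Phi_{k,m}$, and write $|\Phi_{k,m}|$ for the Gauss norm. For $t>0$ put
\[
u(t)=\min_{\Phi_{k,m}\neq0}\frac{mt-\log|\Phi_{k,m}|}{k} .
\]
Since $\Phi$ is entire, only finitely many of these affine functions take a value below a given bound on a given compact interval. So $u$ is concave and piecewise affine. For $t\geq1$ we have $u(t)\leq Ct$, and the slopes of $u$ are at most $C$.

Take a large $t\in\log|K^\times|$ near which $u$ is affine. Among the pairs $(k,m)$ that attain the minimum, choose the one with the largest $k$. It is unique, because all these pairs have the same ratio $m/k$. For $r\in|K^\times|$ slightly larger than $\exp u(t)$, the term $\Phi_{k,m}T^k$ is strictly larger than all other terms of $\Phi$ at the radii $\exp(-t)$ and $r$. Thus $\Phi(\eta_t,T)$ has exactly $k$ zeros with $|T|\leq r$. By Proposition~\ref{prop_count},
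\begin{equation}\label{eq_msmall}
1\leq m\leq Ck\leq Ct^N .
\end{equation}

Choose $b^*\in\bbD(K)$ with $|\Phi_{k,m}(b^*)|=|\Phi_{k,m}|$, and restrict to the points $xb^*$ with $|x|=\exp(-t)$. Weierstrass preparation over this circle, on $|T|\leq r$, gives
\[
\Phi(xb^*,T)=\Phi_{k,m}(b^*)\,x^m\,\big(1+\varepsilon(x,T)\big)\,P(x,T),
\]
where $\varepsilon$ has norm less than one and $P$ is monic of degree $k$ in $T$. Set $T=0$ and take the logarithmic derivative in $x$. The left side is $1$, and the series for $\log(1+\varepsilon(x,0))$ converges. So for $P_0(x)=P(x,0)$, the coefficient of $x^{-1}$ in the Laurent series of $P_0'/P_0$ is $-m$. Therefore
\begin{equation}\label{eq_winding}
\sup|P_0'/P_0|\geq|m|\exp(t).
\end{equation}

On the other hand, $P_0$ is up to sign the product of the roots of $P$. The pullback of $Z'\cap\{|\theta|\leq r\}$ to the circle is finite over the circle, and it surjects onto $\{P=0\}$. With its reduced structure it is \'etale away from finitely many points, since the characteristic is zero. Near any other $K$-point of the circle, every root of $P$ is thus the value of $\theta$ along an analytic lift of $x\mapsto xb^*$ to $Z$. By Corollary~\ref{cor_derivative}, the logarithmic derivative of each root has absolute value at most $C$. The ultrametric inequality gives $\sup|P_0'/P_0|\leq C$.

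Combining this with~\eqref{eq_delta}, \eqref{eq_msmall}, and~\eqref{eq_winding}, we obtain
\[
(Ct^N)^{-\delta}\leq|m|\leq C\exp(-t).
\]
This is impossible for large $t$.
\end{proof}

\section{The uniformization theorem}\label{sec_main}

It remains to carry the sheets provided by Lemma~\ref{lem_many} to an arbitrary point of a chart, and to pass to reductive groups.

\subsection{The simply connected case}

\begin{proposition}\label{prop_sc}
Let $G\neq1$ be semisimple and simply connected, and let $B$ be a chart. Then $\pi^{-1}(b^0)$ is infinite for every $b^0\in B(K)$.
\end{proposition}

\begin{proof}
Suppose that this fiber is finite or empty. Choose $r$ larger than all values of $|\theta|$ on it, and let $\bbD$ be a polydisc around $b^0$. By Proposition~\ref{prop_finite}, the locus $|\theta|=r$ in $\pi^{-1}(\bbD)$ is compact. Its image misses $b^0$, so after shrinking $\bbD$ the locus is empty. Then $\{|\theta|>r\}$ is open and closed in $\pi^{-1}(\bbD)$ and misses the fiber over $b^0$. By Theorem~\ref{thm_noholes} it is empty. Thus $|\theta|<r$ on $\pi^{-1}(\bbD)$. It follows that $\pi$ is finite and flat over $\bbD$, of some degree $k_0\geq0$.

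By Lemma~\ref{lem_many} there is a point $b^1\neq b^0$ near which all fibers of $\pi$ have more than $k_0$ points. Choose a smooth connected affine curve $B'\to B$ with points $x^0\mapsto b^0$ and $x^1\mapsto b^1$. By Riemann--Roch, the smooth completion of $B'$ carries a non-constant rational function $\psi$ that vanishes only at $x^0$, has poles at all points outside $B'$, and is regular at $x^1$. Scale it so that $|\psi(x^1)|<1$, and put
\[
B''=\{|\psi|\leq1\}\subset B'^{\,\an} .
\]
This affinoid is finite over the unit disc. It is connected, because each of its components contains a zero of $\psi$.

The pullback $Z''$ of $Z$ to $B''$ is flat over $B''$ and of pure dimension one. The map $(\psi,\theta)$ sends it finitely onto a hypersurface as in Lemma~\ref{lem_series}, with equation $\Psi$. For small $\epsilon$ the locus $|\psi|\leq\epsilon$ maps into $\bbD$, and $\theta$ is bounded over it. By Lemma~\ref{lem_series}(iii), $\Psi$ is a polynomial in $T$. Its leading coefficient has finitely many zeros. So $Z''\to B''$ is finite and flat over the complement of a finite set. This complement is connected, so the degree is constant on it. The degree is $k_0$ near $x^0$ and larger than $k_0$ near $x^1$, which is a contradiction.
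\end{proof}

\subsection{Reductive groups}

\begin{theorem}\label{thm_main}
Let $G\neq1$ be a connected reductive group. A very stable $G$-bundle $E$ on $X$ is Schottky if and only if it is topologically trivial. In that case it comes from infinitely many conjugacy classes of homomorphisms $\Gamma\to G(K)$.
\end{theorem}

\begin{proof}
Schottky bundles are topologically trivial, because $\Hom(\Gamma,G)$ is connected.

For the converse, let $S$ be the connected center of $G$, and let $G'$ be the simply connected cover of its derived group. The map $S\times G'\to G$ is a central isogeny, with kernel $\mu$, say. The obstruction in $H^2_{\text{\'et}}(X,\mu)$ to lifting a $G$-bundle is locally constant on $\Bun_G$. So a topologically trivial $E$ lifts to a pair $(E_S,E')$.

The characters of $G$ restrict to a subgroup of finite index in those of $S$. Hence $E_S$ has degree zero. By~\cite{MD} it is Schottky, in infinitely many ways if $S\neq1$. The bundle $E'$ is very stable, since $\ad E'$ is the derived subalgebra of $\ad E$. If $G'\neq1$, it comes from infinitely many conjugacy classes, by Proposition~\ref{prop_sc} and Section~\ref{sec_Z}. Finally, the map from conjugacy classes in $\Hom(\Gamma,S\times G')$ to conjugacy classes in $\Hom(\Gamma,G)$ has finite fibers.
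\end{proof}

\begin{corollary}\label{cor_det}
Let $E$ be a very stable vector bundle of rank $n\geq2$ and degree zero, and let $\chi$ be any character of $\Gamma$ with $E_\chi\simeq\det E$. Then there are infinitely many non-isomorphic representations $\rho$ with $E_\rho\simeq E$ and $\det\rho=\chi$.
\end{corollary}

\begin{proof}
Choose a character $\chi'$ with $\chi'^{\,n}=\chi$. Apply Theorem~\ref{thm_main} to the $\SL_n$-bundle $E\otimes E_{\chi'}^{-1}$, and twist the resulting representations by $\chi'$.
\end{proof}

\end{document}
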